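# Conceptual completeness of geometric logic with ultraproducts of bounded size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamad, Saadia, and van Gool, Marquès and Tarantino reconstruct a topos with enough points from its points, using ultrafilters on all sets. We show that for a site of size $\kappa$, ultrafilters on sets of size at most $2^\kappa$ are enough. Sets of size $\kappa$ are never enough in general, and the bound $2^\kappa$ is optimal for every $\kappa$ unless the constructible universe has a weakly compact cardinal. Some such proviso is necessary: starting from a strongly compact cardinal, we construct a model of set theory in which the bound can be lowered. A countable complete first-order theory satisfies the reconstruction theorem with countable ultraproducts exactly when it is $\aleph_0$-categorical.

## 1 Introduction

A geometric theory is given by a set of axioms, and its classifying topos by a small site. Its models form a proper class. Conceptual completeness theorems say that the syntax can be recovered from this class, provided we remember how models map into ultraproducts of other models. The first such theorem concerns coherent logic.

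**Theorem (Makkai [Mak]).** *Every small pretopos is equivalent, by evaluation, to the category of ultrafunctors from its models to $\mathsf{Set}$.*

Lurie [Lur] recovered the whole classifying topos of a coherent theory by using left ultrafunctors. For a general topos $E$, an ultraproduct of points need not be a point, but maps into it still make sense. They make the points of $E$ into a generalised ultracategory $M_E$.

**Theorem (Hamad [Ham], Saadia [Saa], van Gool–Marquès–Tarantino [GMT]).** *If $E$ and $E'$ have enough points, then $\mathrm{Geom}(E,E')\simeq\mathrm{Lult}(M_E,M_{E'})$.*

It is shown in [GMT] that $M_E$ can be replaced by any separating, that is, jointly conservative, set of points. In all these statements the index sets of the ultraproducts range over all sets. Our aim is to determine how large they have to be.

A *$\lambda$-left ultrafunctor* is defined like a left ultrafunctor, except that its data and axioms involve only index sets of cardinality at most $\lambda$. We write $\mathrm{Lult}_\lambda$ for the resulting categories. The *size* of a site $(C,J)$ is the number of arrows of $C$, and the size of a point $x$ is $\sum_{c\in C}|x(c)|$. Our main result is Theorem 4.1:

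**Theorem.** *Let $E$ have a site of size at most $\kappa$, let $\lambda\ge2^\kappa$, and let $X$ be a separating set of points of $E$, each of size at most $\lambda$. Then for every topos $E'$,*
$$\mathrm{Geom}(E,E')\simeq\mathrm{Lult}_\lambda(X,M_{E'}).$$

If $E$ has enough points, its points of size at most $\kappa$ are separating. So $E$ is recovered from at most $2^\kappa$ points and the ultrafilters on a single set of size $2^\kappa$. The theorem of [Ham, Saa, GMT] follows by letting $\lambda$ grow, and we do not use it in the proof.

For $\lambda\ge\kappa$, say that *$\lambda$ suffices for $\kappa$* if the above equivalence holds for all such $E$, $X$ and $E'$. Theorem 5.1 addresses optimality:

**Theorem.** *No infinite cardinal suffices for itself. If the constructible universe $L$ has no weakly compact cardinal, then $\lambda$ suffices for $\kappa$ if and only if $\lambda\ge2^\kappa$. If a strongly compact cardinal is consistent, then it is consistent that some $\lambda<2^{\aleph_0}$ suffices for $\aleph_0$.*

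We do not determine the exact consistency strength of the last statement.

**Note.** Several of our tools are bounded versions of known ones. Supports, and the division of the reconstruction into fullness on subobjects and covering, come from [Mak] and [GMT]. Saadia and Yuksel [SY] study generalised ultracategories through spaces of types, and Lemmas 2.2(b) and 3.4 correspond to their results on tautness and vu-fullness. The passage from ultrafilters to filters is studied, without cardinal bounds, by Saadia and Tarantino [ST]. The sources of the set-theoretic techniques are given where they are used.

### 1.1 Structure of paper and methodology

Section 2 contains the definitions. Section 3 treats the two examples we need, topological spaces and points of a topos. In Section 4 we obtain the main theorem from three equivalences. The central one is an exact criterion, valid for every $\lambda$ (Theorem 4.3):

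**Theorem.** *Suppose the site and the points in a separating set $X$ have size at most $\lambda$. Then evaluation $E\to\mathrm{Lult}_\lambda(X,\mathsf{Set})$ is an equivalence if and only if, on each space of types realised in $X$, every $\lambda$-left ultrafunctor to $\mathsf{Set}$ is a sheaf.*

This leaves a topological problem. A $\lambda$-left ultrafunctor extends an element of a stalk separately along each convergent ultrafilter, and we must find one section giving all these extensions. For $\lambda\ge2^\kappa$, a density argument in the compact space of convergent ultrafilters provides it. Section 5 gives two obstructions for smaller $\lambda$. The set theory is left to Appendices A and B.

## 2 The axioms

We work in ZFC. Toposes are Grothendieck toposes, and $\kappa\le\lambda$ are infinite cardinals. An *index set* is a set of cardinality at most $\lambda$.

For an ultrafilter $\mu$ on $I$, the ultraproduct $\int_IA_i\,d\mu$ consists of the families defined almost everywhere, modulo equality almost everywhere. We freely restrict index sets to large subsets. A *map* $p:(J,\nu)\to(I,\mu)$ is a function with $p_*\nu=\mu$. It induces an injection $\int_IA_i\,d\mu\to\int_JA_{pj}\,d\nu$. An iterated ultraproduct $\int_I\int_{J_i}A_{ij}\,d\nu_i\,d\mu$ is identified with the ultraproduct along the sum ultrafilter on $\coprod_iJ_i$.

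A generalised ultracategory [Ham, §2] has objects and sets $\mathrm{Hom}(x,\int_Iy_i\,d\mu)$ of *generalised morphisms*, written $r:x\rightsquigarrow(y_i)_\mu$. It has three operations:

- identities, indexed by a singleton;
- change of base, giving $r[p]:x\rightsquigarrow(y_{pj})_\nu$ for a map $p:(J,\nu)\to(I,\mu)$;
- composition, giving $(t_i)\circ r:x\rightsquigarrow(z_{ij})$ along the sum ultrafilter, for $t_i:y_i\rightsquigarrow(z_{ij})_{\nu_i}$.

In $\mathsf{Set}$, the generalised morphisms are the functions into ultraproducts, with the evident operations.

**Definition 2.1.** A *$\lambda$-left ultrafunctor* $F$ assigns an object $Fx$ to each object $x$, and a generalised morphism $F(r):Fx\rightsquigarrow(Fy_i)_\mu$ to each $r:x\rightsquigarrow(y_i)_\mu$ over an index set. It must preserve the three operations over index sets. A *natural transformation* $F\to G$ is a family of singleton-indexed morphisms $\alpha_x:Fx\to Gx$ such that $G(r)\circ\alpha_x=(\alpha_{y_i})\circ F(r)$ for all such $r$.

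The next lemma is known; see [Gar, Proposition 39] and [SY, §1].

**Lemma 2.2.** *Let $p:(J,\nu)\to(I,\mu)$ and $p':(J',\nu')\to(I,\mu)$ be maps.*

*(a) There is an ultrafilter on $J\times_IJ'$ projecting to $\nu$ and $\nu'$. We call any such ultrafilter an amalgam.*

*(b) If the two images of $t\in\int_JA_{pj}\,d\nu$ agree for every amalgam of $p$ with itself, then $t$ comes from $\int_IA_i\,d\mu$.*

*Proof.* For $J_0\in\nu$ and $J_0'\in\nu'$, the sets $p(J_0)$ and $p'(J_0')$ belong to $\mu$, so $J_0\times_IJ_0'$ is nonempty. These sets generate a proper filter, and the amalgams are the ultrafilters extending it. In (b), the set $\{(j,j'):t_j=t_{j'}\}$ belongs to every amalgam, so it contains some $J_0\times_IJ_0$. On $J_0$, the value $t_j$ then depends only on $pj$. ∎

## 3 Examples of generalised ultracategories

### 3.1 Topological spaces

A space $Z$ has one generalised morphism $x\rightsquigarrow(y_i)_\mu$ if $y_*\mu$ converges to $x$, and none otherwise. Fix $F\in\mathrm{Lult}_\lambda(Z,\mathsf{Set})$.

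A *section* is any partial function $s$ on $Z$ with $s(y)\in Fy$. An ultrafilter on $Z$ is *small* if it contains a set of cardinality at most $\lambda$. Let $q$ be small and converge to $x$, and let $e\in Fx$. Applying $F$ to the tautological family on such a member of $q$ gives an element
$$F_q(e)\in\int_ZFy\,dq .$$
By change of base, these elements are well defined and determine $F$. We say that $s$ *represents $e$ along $q$* if $\operatorname{dom}s\in q$ and $F_q(e)$ is the class of $s$.

**Lemma 3.1.** *Let $\mu$ be an ultrafilter on an index set with $y_*\mu\to x$, and let $s$ represent $e\in Fx$ along $y_*\mu$. Let $q_i\to y_i$ be small, and put $q'=\lim_\mu q_i$. Then a section $s'$ represents $e$ along $q'$ if and only if it represents $s(y_i)$ along $q_i$ for almost all $i$.*

*Proof.* Choose index sets $A_i\in q_i$. The map $\coprod A_i\to\bigcup A_i$ sends the sum ultrafilter to $q'$, which is small and converges to $x$. By the composition and change of base axioms, the induced injection of ultraproducts sends $F_{q'}(e)$ to $(F_{q_i}(s(y_i)))_i$. ∎

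The stalks of a sheaf form a $\lambda$-left ultrafunctor, in which $s$ represents $e$ along $q$ exactly when $s_*q\to e$ in the étale space. We say that $F$ *is a sheaf* if it arises in this way. A *germ* of $e\in Fx$ is a section that represents $e$ along every small $q\to x$.

**Lemma 3.2.** *Let $Z$ have weight at most $\lambda$. Then $Sh(Z)\to\mathrm{Lult}_\lambda(Z,\mathsf{Set})$ is fully faithful, and $F$ is a sheaf if and only if all its elements have germs.*

*Proof.* If $W$ is not a neighbourhood of $x$, there is a family outside $W$, indexed by a neighbourhood base of $x$, that converges to $x$ along some ultrafilter. Hence a germ of $e\in Fx$ is defined near $x$, and two germs of $e$ agree near $x$. By the identity axiom their value at $x$ is $e$.

In a sheaf, continuous local sections are germs of their values. A natural transformation between sheaves is a fibrewise map carrying germs to germs, that is, a continuous map of étale spaces. This proves full faithfulness and one implication.

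For a section $s$ of any $F$, let $O_s$ be the set of $y$ such that $s$ is a germ of $s(y)$. We claim that $O_s$ is open. Otherwise there are $x\in O_s$ and $y_i\in\operatorname{dom}s\setminus O_s$ with $y_*\mu\to x$. Choose small $q_i\to y_i$ along which $s$ does not represent $s(y_i)$. By Lemma 3.1, $s$ does not represent $s(x)$ along $\lim_\mu q_i$, a contradiction.

If all elements have germs, the sets $s(O)$, for $O\subseteq O_s$ open, therefore form a base for a topology on $\coprod_yFy$. This is an étale space that induces $F$. ∎

For $A\subseteq Z$, let $K(x,A)$ be the set of ultrafilters on $A$ converging to $x$. It is closed in the Stone space of all ultrafilters on $A$. Call a subset of it *$\lambda$-clopen* if both it and its complement contain the closures of all their subsets of cardinality at most $\lambda$.

**Lemma 3.3.** *Let $|A|\le\lambda$, and suppose that every $\lambda$-clopen subset of $K(x,A)$ is clopen. Then each $e\in Fx$ is represented by a single section along all $q\in K(x,A)$.*

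*Proof.* Let $K_s$ be the set of $q\in K(x,A)$ along which $s$ represents $e$. Lemma 3.1, with all $y_i=x$, shows that $K_s$ is $\lambda$-clopen. Hence $K_s=\{q:B_s\in q\}$ for some $B_s\subseteq A\cap\operatorname{dom}s$. By compactness, finitely many sets $K_{s_1},\dots,K_{s_n}$ cover $K(x,A)$. Take the section equal to $s_k$ on $B_{s_k}\setminus\bigcup_{l<k}B_{s_l}$. ∎

### 3.2 Points of a topos

Let $E=Sh(C,J)$, with $C$ of size at most $\kappa$, and let $\ell:C\to E$ be the canonical functor. We identify a point with its inverse image functor $x:E\to\mathsf{Set}$, and write $x(c)$ for $x(\ell c)$.

A generalised morphism $x\rightsquigarrow(y_i)_\mu$ is a natural transformation from $x$ to the pointwise ultraproduct of the $y_i$. It can equivalently be given on $C$, because $x$ is the left Kan extension of $x\ell$ along $\ell$.

Fix a set $X$ of points of size at most $\lambda$. Each $A\in E$ defines a $\lambda$-left ultrafunctor $\mathrm{ev}_A:X\to\mathsf{Set}$ by $x\mapsto x(A)$.

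**Types.** The *type* of $b\in y(c)$ is the sieve
$$\operatorname{tp}(b)=\{f:d\to c\mid b=fu\text{ for some }u\in y(d)\}.$$
Let $T_c$ be the set of these types for $y\in X$. We give it the topology with basic open sets $[f]=\{\tau:f\in\tau\}$. They form a base because the category of elements of $y\ell$ is cofiltered. Thus $T_c$ is a $T_0$ space of weight at most $\kappa$.

**Constructing generalised morphisms.** For $x\in X$, let $\Lambda$ be the set of finite subgraphs of the category of elements of $x\ell$. It is an index set. For each $w\in\Lambda$ choose a cone over $w$. Write $a_w\in x(d_w)$ for its vertex and $\pi_w^a:d_w\to c$ for its leg at $a\in x(c)$, so that $\pi^a_wa_w=a$. When finitely many elements of $x$ are under discussion, we consider only those $w$ that contain them.

An ultrafilter on $\Lambda$ is *fine* if it contains every set $\{w:w\supseteq w_0\}$. Fix a fine ultrafilter $\eta$. Suppose that $j\mapsto w_j$ sends $\nu$ to a fine ultrafilter, and that $u_j\in z_j(d_{w_j})$ for points $z_j\in X$. Then
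$$r(a)=(\pi^a_{w_j}u_j)_j\tag{$*$}$$
defines a generalised morphism $x\rightsquigarrow(z_j)_\nu$, since each naturality equation holds for almost all $j$. Unless stated otherwise, we use $(*)$ over $(\Lambda,\eta)$.

**Lemma 3.4.** *Let $a\in x(c)$ and $b_i\in y_i(c)$, for $i$ in an index set $I$. Then $\operatorname{tp}(b_i)\to\operatorname{tp}(a)$ along $\mu$ if and only if there are a map $p:(J,\nu)\to(I,\mu)$ from an index set and $r:x\rightsquigarrow(y_{pj})_\nu$ with $r(a)=(b_{pj})_j$.*

We call such an $r$ a *lift* of the convergence.

*Proof.* A lift implies convergence by naturality. Conversely, let $J$ consist of the pairs $(i,w)$ with $\pi_w^a\in\operatorname{tp}(b_i)$. For each $w$, almost all $i$ satisfy this condition. Hence some ultrafilter on $J$ projects to $\mu$ and to a fine ultrafilter. Choose $u_{(i,w)}$ with $\pi^a_wu_{(i,w)}=b_i$, and apply $(*)$. ∎

Let $F\in\mathrm{Lult}_\lambda(X,\mathsf{Set})$. Say that $a\in x(c)$ *supports* $e\in Fx$ if, for parallel generalised morphisms $r,r'$ out of $x$ over an index set, $r(a)=r'(a)$ implies $F(r)e=F(r')e$.

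**Lemma 3.5.** *(a) Every $e\in Fx$ has a support.*

*(b) If $a$ supports $e$, $r(a)=(b_i)$ and $F(r)e=(e_i)$, then $b_i$ supports $e_i$ for almost all $i$.*

*Proof.* (a) Suppose no $a_w$ supports $e$, and choose witnesses $r_w,r_w'$. Let $\Delta:x\rightsquigarrow(x)_\eta$ be the change of base of the identity. The morphisms $r_w$ and $r'_w$ agree on every element of $w$, so $(r_w)\circ\Delta=(r'_w)\circ\Delta$. But $F$ sends these composites to maps with different values at $e$.

(b) Otherwise choose, for almost all $i$, witnesses $t_i,t_i'$ that $b_i$ does not support $e_i$. Then $(t_i)\circ r$ and $(t'_i)\circ r$ show that $a$ does not support $e$. ∎

**Lemma 3.6.** *Let $Gy\subseteq y(A)$, for $y\in X$, be subsets preserved by all generalised morphisms over index sets. Then $G=\mathrm{ev}_B$ for a subobject $B\subseteq A$.*

*Proof.* Let $B$ be the union of the images of all arrows $\ell d\to A$ whose evaluations take values in $G$. Then $\mathrm{ev}_B\subseteq G$. Write a given $e\in Gx$ as $ha$, with $h:\ell c\to A$ and $a\in x(c)$. If $e\notin x(B)$, then for each $w$ there are $z_w\in X$ and $u_w\in z_w(d_w)$ with $h\pi^a_wu_w\notin Gz_w$. The morphism $(*)$ sends $e$ to $(h\pi_w^au_w)_w$, so it does not preserve $G$. ∎

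**Lemma 3.7.** *If $E$ has enough points, its points of size at most $\kappa$ are separating. There are at most $2^\kappa$ of them up to isomorphism.*

*Proof.* Points are the flat functors on $C$ in which the type of each element meets every covering sieve. A class of points is separating exactly when each non-covering sieve is disjoint from some realised type.

Given a point $x$ and $a\in x(c)$, close $\{a\}$ under the arrows of $C$, chosen cones over finite diagrams, and chosen preimages along arrows of $C$ where these exist. The result is a flat subfunctor of size at most $\kappa$ whose elements keep their types. It is therefore a point realising $\operatorname{tp}(a)$. Finally, there are at most $2^\kappa$ functors $C\to\mathsf{Set}$ of size at most $\kappa$, up to isomorphism. ∎

## 4 Conceptual completeness with bounded ultraproducts

**Theorem 4.1.** *Let $E$ have a site of size at most $\kappa$, let $\lambda\ge2^\kappa$, and let $X$ be a separating set of points of size at most $\lambda$. For every topos $E'$, composition with points gives an equivalence*
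$$\mathrm{Geom}(E,E')\longrightarrow\mathrm{Lult}_\lambda(X,M_{E'}).$$

The proof occupies the next three subsections.

### 4.1 Equivalence between $Sh(Z)$ and $\mathrm{Lult}_\lambda(Z,\mathsf{Set})$

**Theorem 4.2.** *Let $Z$ be a $T_0$ space of weight at most $\kappa$, and let $\lambda\ge2^\kappa$. Every $\lambda$-left ultrafunctor $Z\to\mathsf{Set}$ is a sheaf.*

*Proof.* We have $|Z|\le2^\kappa$. By Lemmas 3.2 and 3.3, it suffices to show that every $\lambda$-clopen subset $R$ of $K=K(x,Z)$ is clopen.

Let $\mathcal U$ be a neighbourhood base at $x$ of cardinality at most $\kappa$. Fix one ultrafilter $\mu$ on $\mathcal U$ containing all sets $\{U:U\subseteq U_0\}$, and put
$$D=\Big\{y_*\mu:\ y\in\prod_{U\in\mathcal U}U\Big\}\subseteq K .$$
Then $|D|\le(2^\kappa)^\kappa\le\lambda$. If $B\in q\in K$, then $B$ meets every $U\in\mathcal U$, so $B$ belongs to some member of $D$. Thus $D$ is dense.

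The closures of $D\cap R$ and $D\setminus R$ cover $K$, and they lie in $R$ and $K\setminus R$ respectively. So both $R$ and its complement are closed. ∎

The last step is Arhangel'skii's argument that density bounds functional tightness [Arh].

### 4.2 Equivalence between $E$ and $\mathrm{Lult}_\lambda(X,\mathsf{Set})$

Here $\lambda\ge\kappa$ is arbitrary.

**Theorem 4.3.** *Let $X$ be a separating set of points of size at most $\lambda$. The following are equivalent.*

*(i) The functor $\mathrm{ev}:E\to\mathrm{Lult}_\lambda(X,\mathsf{Set})$ is an equivalence.*

*(ii) For each $c\in C$, every $\lambda$-left ultrafunctor $T_c\to\mathsf{Set}$ is a sheaf.*

*Proof that (ii) implies (i).* Since $X$ is separating, $\mathrm{ev}$ is faithful and conservative. By Lemma 3.6, the graph of a transformation $\mathrm{ev}_A\to\mathrm{ev}_{A'}$ comes from some $B\subseteq A\times A'$. The projection $B\to A$ is invertible by conservativity. Hence $\mathrm{ev}$ is full.

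Let $F\in\mathrm{Lult}_\lambda(X,\mathsf{Set})$. Give $X_c=\{(y,b):y\in X,\ b\in y(c)\}$ the topology pulled back from $T_c$, and put
$$F_c(y,b)=\{e\in Fy: b\text{ supports }e\}.$$
We make $F_c$ into a $\lambda$-left ultrafunctor on $X_c$. Let $(y_i,b_i)\to(x,a)$ along $\mu$, and let $e\in F_c(x,a)$. Choose a lift $r$ over a map $p$.

Any two lifts become parallel over any amalgam, and there they agree on $a$. Their images under $F$ therefore agree on $e$ over that amalgam. By Lemma 2.2, $F(r)e$ comes from an element $(e_i)\in\int_IFy_i\,d\mu$ that does not depend on the lift. By Lemma 3.5(b), $e_i\in F_c(y_i,b_i)$ for almost all $i$. This defines the action of $F_c$.

The axioms follow from those for $F$, because we may choose the lifts as follows.

- An identity lifts an identity.
- For a map $k:(I',\mu')\to(I,\mu)$, pull $r$ back to an amalgam of $p$ and $k$. This lifts the change of base along $k$.
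- If $t_i$ lifts a convergence to $(y_i,b_i)$ for each $i$, then $(t_{pj})_j\circ r$ lifts the composite.

The surjection $X_c\to T_c$ preserves and reflects convergence, so it is an equivalence of generalised ultracategories. By (ii), $F_c$ is a sheaf.

Now let $e\in Fx$, with support $a\in x(c)$. There is a continuous section $\sigma$ of $F_c$ through $e$, defined over $[f]$ for some $f:d\to c$ in $\operatorname{tp}(a)$. The maps
$$y(d)\to Fy,\qquad u\mapsto\sigma(y,fu)$$
form a natural transformation $\mathrm{ev}_{\ell d}\to F$, because every generalised morphism lifts the convergence that it induces. Its image contains $e$.

Taking a coproduct over all pairs $(x,e)$ gives a pointwise surjection $\mathrm{ev}_A\to F$. By Lemma 3.6, its kernel pair comes from some $R\subseteq A\times A$, which is an equivalence relation by conservativity. Points preserve quotients, so $F\cong\mathrm{ev}_{A/R}$.

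*Proof that (i) implies (ii).* Given $G\in\mathrm{Lult}_\lambda(T_c,\mathsf{Set})$, put
$$Fy=\{(b,e):b\in y(c),\ e\in G(\operatorname{tp}b)\}.$$
A generalised morphism acts on $b$, and the resulting convergence of types acts on $e$. So $F$ is a $\lambda$-left ultrafunctor, and by (i) it has the form $\mathrm{ev}_A$.

Fix $(a,e)\in Fx$. It equals $g(a')$ for some $g:\mathrm{ev}_{\ell d}\to F$ and $a'\in x(d)$. For $z\in X$ and $u\in z(d_w)$, write $g(\pi_w^{a'}u)=(b(u),e(u))$.

We claim that for some $w$ we always have $b(u)=\pi^a_wu$, and $e(u)$ depends only on $\operatorname{tp}(\pi_w^au)$. For any choice of elements $u_w\in z_w(d_w)$, naturality of $g$ with respect to $(*)$ shows two things: $b(u_w)=\pi^a_wu_w$ for almost all $w$, and $(e(u_w))_w$ is the image of $e$ under $G$ along the family $(\operatorname{tp}(\pi^a_wu_w))_w$. If the claim failed, we could choose $u_w,u_w'$ for every $w$ such that $\pi^a_wu_w$ and $\pi^a_wu'_w$ have the same type, and either $b(u_w)\ne\pi^a_wu_w$ or $e(u_w)\ne e(u_w')$. This contradicts the preceding sentence.

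For $w$ as in the claim, $s(\operatorname{tp}(\pi^a_wu))=e(u)$ defines a section of $G$ on $[\pi^a_w]$. Let $\tau_i\to\operatorname{tp}(a)$ along an ultrafilter on an index set. Realise these types by elements $b_i$, choose a lift $r$ over $p$, and write $r(a_w)=(u_j)$. Then
$$F(r)(a,e)=\big(g(\pi_w^{a'}u_j)\big)_j=\big(b_{pj},\,s(\tau_{pj})\big)_j .$$
Change of base is injective, so $G$ sends $e$ to $(s(\tau_i))_i$. Thus $s$ is a germ of $e$, and Lemma 3.2 applies. ∎

### 4.3 Equivalence between $\mathrm{Geom}(E,E')$ and $\mathrm{Lult}_\lambda(X,M_{E'})$

*Proof of Theorem 4.1.* Theorems 4.2 and 4.3 give $E\simeq\mathrm{Lult}_\lambda(X,\mathsf{Set})$. Ultraproducts of points are computed pointwise. Exchanging variables therefore identifies $\mathrm{Lult}_\lambda(X,M_{E'})$ with the category of functors $\Phi:E'\to E$ such that $x\Phi$ is a point for every $x\in X$. Since $X$ is separating, these are exactly the functors preserving finite limits and small colimits, that is, the inverse image functors. ∎

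**Note.** To recover [Ham, Theorem 7.1], let $X_\lambda$ consist of all points of size at most $\lambda$, for $\lambda\ge2^\kappa$. It is essentially small, and separating by Lemma 3.7. A left ultrafunctor on $M_E$ is a compatible family of $\lambda$-left ultrafunctors on the $X_\lambda$. By Theorem 4.1, each of these categories is equivalent to $\mathrm{Geom}(E,E')$, compatibly with restriction.

**Note.** Some bound on the size of the points is necessary. For the topos classifying infinite decidable sets, generalised morphisms are injections into ultraproducts. Put $Fx=1$ if $|x|>2^\lambda$, and $Fx=\varnothing$ otherwise. This is a nonempty $\lambda$-left ultrafunctor that vanishes on the countable points, so it does not come from the topos.

## 5 Optimality of the bound

**Theorem 5.1.** *(a) The cardinal $\kappa$ does not suffice for $\kappa$.*

*(b) If $\lambda<2^\kappa$ suffices for $\kappa$, then every regular $\theta$ with $\lambda<\theta\le2^\kappa$ is weakly compact in $L$.*

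*(c) If $\theta$ is strongly compact, then after adding $\theta^+$ Cohen reals, $\theta<2^{\aleph_0}$ and $\theta$ suffices for $\aleph_0$.*

Part (c) is proved in Appendix B. For (a) and (b), we find a $\lambda$-left ultrafunctor that is not a sheaf, on a space $Z$ of weight at most $\kappa$. This is enough: take $E=Sh(Z)$ with a base closed under finite intersections as its site, take $X=Z$, and let $E'$ be the object classifier. The two generalised ultrastructures on $Z$ agree [Ham, §5.2].

Both examples use the same construction. Let $\theta>\lambda$ be regular, and let $(F_\alpha)_{\alpha<\theta}$ be sheaves with the same stalks. Suppose that for every small $q\to x$, the map $(F_\alpha)_q$ on the stalk at $x$ is independent of $\alpha$ for large $\alpha$. Then the eventual values define a $\lambda$-left ultrafunctor $\lim F_\alpha$, because each instance of an axiom involves at most $\lambda$ such maps.

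### 5.1 Increasing chains

**Lemma 5.2.** *Let $Z$ be Hausdorff, and let $S\subseteq Z$ be a discrete subspace of cardinality at most $\lambda$ with closure $S\sqcup\{\infty\}$. Suppose that $B_\alpha\subseteq S$, for $\alpha<\lambda^+$, define a strictly increasing sequence of clopen subsets of $K(\infty,S)$. Then some $\lambda$-left ultrafunctor on $Z$ is not a sheaf.*

*Proof.* Let $F_\alpha(U)$ be the set of functions $U\cap S\to\{0,1\}$ which, if $\infty\in U$, agree near $\infty$ with the indicator function of $B_\alpha$. This is a sheaf. Its stalks are $\{0,1\}$ on $S$ and singletons elsewhere.

The only structure maps that depend on $\alpha$ are those along $q\in K(\infty,S)$. Such a map has value $1$ exactly when $B_\alpha\in q$. This condition is monotone in $\alpha$, so $\lim F_\alpha$ exists.

If the element over $\infty$ had a germ $s$, the clopen set defined by $\{y\in S:s(y)=1\}$ would be the union of the given strictly increasing sequence. This contradicts compactness. ∎

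A similar discontinuous indicator function appears in [MP, §5].

*Proof of Theorem 5.1(a).* Let $S=[\kappa]^{<\omega}\times\omega$ consist of isolated points. Adjoin a point $\infty$ with basic neighbourhoods $\{\infty\}\cup\{(j,n):j\supseteq j_0\}$. This space is Hausdorff and has weight $\kappa$.

Define $f_\beta:[\kappa]^{<\omega}\to\omega$ for $\beta<\kappa^+$ by recursion. Put $f_0=0$. For $\beta>0$, enumerate $\beta$ as $(\alpha_i)_{i<\kappa}$, with repetitions allowed, and put
$$f_\beta(j)=1+\sum_{i\in j}f_{\alpha_i}(j).$$
If $\alpha<\beta$, then $f_\alpha(j)<f_\beta(j)$ for all sufficiently large $j$. So Lemma 5.2 applies with $\lambda=\kappa$ and $B_\alpha=\{(j,n):n\le f_\alpha(j)\}$. ∎

### 5.2 Coherent sequences

A sequence $(\varphi_\alpha:\alpha\to\mathbb Z)_{\alpha<\theta}$ is *coherent* if any two terms differ at only finitely many points of their common domain. It is *trivial* if some $\varphi:\theta\to\mathbb Z$ differs from each $\varphi_\alpha$ at only finitely many points of $\alpha$.

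**Lemma 5.3.** *Let $\theta>\lambda$ be regular and carry a nontrivial coherent sequence. On every Stone space $Z$ with at least $\theta$ points, some $\lambda$-left ultrafunctor is not a sheaf.*

*Proof.* Identify $\theta$ with a subset of $Z$, and extend each $\varphi_\alpha$ by zero to $Z$. Let $F_\alpha(U)$ be the set of functions $U\to\mathbb Z$ that differ from $\varphi_\alpha$ on a locally finite subset of $U$. This is a sheaf, and evaluation identifies each stalk with $\mathbb Z$.

Along a principal ultrafilter, the structure map is the identity. Along a nonprincipal one, it is constant with value the class of $\varphi_\alpha$. Every set of cardinality at most $\lambda$ meets $\theta$ in a bounded set. So coherence implies that $F=\lim F_\alpha$ exists.

Suppose $F$ is a sheaf. Its stalks are nonempty, so gluing along a finite clopen partition gives a continuous global section $s$. By nontriviality, $s$ differs from some $\varphi_\alpha$ at every point of a countably infinite subset of $\alpha$. Take a nonprincipal ultrafilter $q$ on that subset. It converges to some $x$, and $F_q(s(x))$ is the class of $\varphi_\alpha$. By continuity it is also the class of $s$, a contradiction. ∎

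*Proof of Theorem 5.1(b).* By (a), $\lambda>\kappa$, so $\theta>\aleph_1$. If $\theta$ is not weakly compact in $L$, it carries a nontrivial coherent sequence by Appendix A. Apply Lemma 5.3 to the Cantor cube $\{0,1\}^\kappa$. ∎

The counterexample in (b) is a coherent topos: it classifies the theory with $\kappa$ complemented propositional letters and no further axioms. So the lower bound applies to Lurie's theorem too.

### 5.3 First-order theories

Let $\mathbb T$ be a countable complete first-order theory with infinite models. Let $E_{\mathbb T}$ be the classifying topos of its Morleyisation, and let $X$ represent its countable models. Generalised morphisms are elementary embeddings into ultraproducts.

**Corollary 5.4.** *The functor $E_{\mathbb T}\to\mathrm{Lult}_\lambda(X,\mathsf{Set})$ is an equivalence for every $\lambda\ge2^{\aleph_0}$. For $\lambda=\aleph_0$, it is an equivalence if and only if $\mathbb T$ is $\aleph_0$-categorical. If $\mathbb T$ has uncountably many complete types and $L$ has no weakly compact cardinal, it is not an equivalence for any $\lambda<2^{\aleph_0}$.*

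*Proof.* The syntactic category is a countable site, and $T_c$ is the Stone space of complete types containing the formula $c$. The first claim follows from Theorem 4.1. For the others we use Theorem 4.3.

By the Ryll-Nardzewski theorem, $\mathbb T$ is $\aleph_0$-categorical exactly when all $T_c$ are finite. On a finite discrete space every element has a germ. An infinite $T_c$ contains a nontrivial convergent sequence $S$. There is an $\omega_1$-sequence of subsets of $S$ that is strictly increasing modulo finite sets, so Lemma 5.2 applies with $\lambda=\aleph_0$.

An uncountable $T_c$ has $2^{\aleph_0}$ points. For $\aleph_1\le\lambda<2^{\aleph_0}$, apply Appendix A and Lemma 5.3 with $\theta=\lambda^+$. ∎

## References

- [Arh] A. V. Arhangel'skii, *Functional tightness, Q-spaces and τ-embeddings*, Comment. Math. Univ. Carolin. 24 (1983).
- [BL] J. Bergfalk and C. Lambie-Hanson, *The cohomology of the ordinals I: basic theory and consistency results*, arXiv:1902.02736.
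- [EK] R. Engelking and M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965).
- [FKS] S. Fuchino, S. Koppelberg and S. Shelah, *Partial orderings with the weak Freese–Nation property*, Ann. Pure Appl. Logic 80 (1996).
- [Gar] R. Garner, *Ultrafilters, finite coproducts and locally connected classifying toposes*, Ann. Pure Appl. Logic 171 (2020).
- [Ges] S. Geschke, *On tightly κ-filtered Boolean algebras*, Algebra Universalis 47 (2002).
- [GMT] S. van Gool, J. Marquès and U. Tarantino, *Toposes with enough points as categories of étale spaces*, arXiv:2508.09604.
- [Ham] A. Hamad, *Generalised ultracategories and conceptual completeness of geometric logic*, arXiv:2507.07922.
- [Kön] B. König, *Local coherence*, Ann. Pure Appl. Logic 124 (2003).
- [KP] K. Kunen and K. Prikry, *On descendingly incomplete ultrafilters*, J. Symbolic Logic 36 (1971).
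- [Lur] J. Lurie, *Ultracategories*, preprint, 2018.
- [Mak] M. Makkai, *Stone duality for first order logic*, Adv. Math. 65 (1987).
- [Mit] W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972).
- [MP] M. Magidor and G. Plebanek, *On properties of compacta that do not reflect in small continuous images*, arXiv:1601.05394.
- [Saa] G. Saadia, *Extending conceptual completeness via virtual ultracategories*, arXiv:2506.23935.
- [ST] G. Saadia and U. Tarantino, *Categorified convergence: dropping the 'ultra' from 'virtual ultracategories'*, arXiv:2611.08124.
- [SY] G. Saadia and E. Yuksel, *Geometric morphisms of virtual ultracategories*, arXiv:2609.31445.
- [Tod] S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987).

## Appendix A: Construction of nontrivial coherent sequences

Let $\theta>\aleph_1$ be regular and not weakly compact in $L$. By Todorčević [Tod, §1], building on work of Jensen, the principle $\square(\theta)$ holds. That is, there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\theta$, such that:

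- $C_\delta=C_\alpha\cap\delta$ whenever $\delta$ is a limit point of $C_\alpha$;
- no club $C\subseteq\theta$ satisfies $C_\delta=C\cap\delta$ at all its limit points $\delta$.

It is known that this yields a nontrivial coherent sequence; see [Kön] and [BL]. We include a proof using Todorčević's number-of-steps function.

Put $D_\alpha=C_\alpha\cup\{0\}$ for limit $\alpha$, and $D_{\alpha+1}=\{0,\alpha\}$. Define $d_\alpha:\alpha\to\omega$ to be $0$ on $D_\alpha$, and elsewhere by
$$d_\alpha(\xi)=1+d_{\min(D_\alpha\setminus\xi)}(\xi).$$

For each limit $\delta\le\alpha$, the difference $d_\alpha-d_\delta$ has a constant value $k(\delta,\alpha)$ on a final segment of $\delta$. We prove this by induction on $\alpha$. If $D_\alpha\cap\delta$ is unbounded in $\delta$, it equals $D_\delta$, and the difference is zero. Otherwise $d_\alpha=1+d_\gamma$ on a final segment of $\delta$, where $\gamma=\min(D_\alpha\setminus\delta)<\alpha$.

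Put $\varphi_\alpha(0)=0$ and
$$\varphi_\alpha(\xi+1)=d_\alpha(\xi+1)-d_\alpha(\xi),\qquad\varphi_\alpha(\delta)=d_\alpha(\delta)-k(\delta,\alpha)\quad(\delta\text{ a limit}).$$
For $\alpha\le\beta$, the functions $\varphi_\alpha$ and $\varphi_\beta$ agree on a final segment of each limit $\delta\le\alpha$. So they differ at only finitely many points.

Suppose that $\varphi$ trivialises the sequence. By Fodor's lemma, there are $\xi_0$ and a stationary set $S$ of limit ordinals above $\xi_0$ such that $\varphi_\alpha=\varphi$ on $[\xi_0,\alpha)$ for all $\alpha\in S$. We may assume that $d_\alpha(\xi_0)$ is constant on $S$. For $\alpha<\beta$ in $S$, induction then gives $d_\alpha=d_\beta$ on $[\xi_0,\alpha)$. Comparing zero sets shows that $\alpha$ is a limit point of $C_\beta$, so $C_\alpha=C_\beta\cap\alpha$. The club $\bigcup_{\alpha\in S}C_\alpha$ contradicts $\square(\theta)$. ∎

## Appendix B: A model in which the bound can be lowered

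We prove Theorem 5.1(c). Let $\theta$ be strongly compact in $V$. Let $G$ be generic for the poset $\mathrm{Fn}(\theta^+,2)$ of finite partial functions. Put $W=V[G]$, and $W_\beta=V[G{\restriction}\beta]$ for $\beta<\theta^+$. Cofinalities are preserved, $2^{\aleph_0}=\theta^+$ in $W$, and $\theta^{<\theta}=\theta$ in each $W_\beta$.

We work in $W$ with $\lambda=\theta$. By Theorem 4.3, it suffices to show that every $\theta$-left ultrafunctor $F$ on a second countable space $Z$ is a sheaf.

**Lemma B.1.** *If $A\subseteq Z$ and $|A|<\theta$, then every $\theta$-clopen subset $R$ of $K=K(x,A)$ is clopen.*

The proof combines a tight filtration of the power set, as in [FKS, Ges], with an Ulam matrix argument in the style of [KP].

*Proof.* We may assume that $K\ne\varnothing$, and identify $A$ with an ordinal. Call a subalgebra $\mathcal B\subseteq\mathcal P(A)$ *tame* if, for every $b\subseteq A$, the ideal $\{a\in\mathcal B:a\subseteq b\}$ has a cofinal subset of cardinality less than $\theta$.

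The algebras $\mathcal B_\beta=\mathcal P(A)\cap W_\beta$ have cardinality at most $\theta$, and their union is $\mathcal P(A)$. They are tame. Indeed, choose a nice name $\dot b$ for $b$ over $W_\beta$, using a set $D$ of fewer than $\theta$ coordinates. The sets $\{i:p\Vdash i\in\dot b\}$, for $p\in G$ with domain in $D$, are cofinal in the ideal.

Each $\bigcup_{\gamma<\beta}\mathcal B_\gamma$ with $\beta>0$ is also tame. This follows from regularity if $\operatorname{cf}\beta<\theta$, and otherwise the union is $\mathcal B_\beta$.

Adjoining a subalgebra $\mathcal B'$ of cardinality less than $\theta$ to a tame $\mathcal B$ preserves tameness. To see this, write an element below $b$ as a finite union of sets $a\cap a'$, with $a\in\mathcal B$ and $a'\in\mathcal B'$, and apply tameness to the sets $b\cup(A\setminus a')$.

Enumerate $\mathcal P(A)$, with repetitions, as $(b_\xi)_{\xi<\theta^+}$. Begin with the traces on $A$ of a countable neighbourhood base at $x$. Then list $\mathcal B_0,\mathcal B_1,\dots$, each in a block of length $\theta$. By the above, the algebra $\mathcal A_\xi$ generated by $\{b_\zeta:\zeta<\xi\}$ is tame for every $\xi$.

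For $t\in\{0,1\}^{\theta^+}$, build $\rho(t)\in K$ by recursion. First include all $b_n$ with $n<\omega$. At stage $\xi\ge\omega$ we have an ultrafilter on $\mathcal A_\xi$. If $b_\xi$ or its complement contains a member of this ultrafilter, include that set. Otherwise include $b_\xi$ if $t(\xi)=1$, and its complement if $t(\xi)=0$.

Every $q\in K$ equals $\rho(t_q)$, where $t_q$ is the indicator function of $\{\xi:b_\xi\in q\}$. By tameness and induction, whether $b_\xi\in\rho(t)$ depends only on $t{\restriction}D_\xi$, for a fixed set $D_\xi$ of cardinality less than $\theta$.

Call $P\subseteq\theta^+$ *null* if changing $t$ on $P$ never changes whether $\rho(t)\in R$. The null sets form an ideal. They have the following property:

> (†) If each ordinal belongs to fewer than $\theta$ of the sets $(P_\alpha)_{\alpha<\theta}$, then some $P_\alpha$ is null.

Otherwise choose $t_\alpha,t'_\alpha$ agreeing off $P_\alpha$, with $\rho(t_\alpha)\in R$ and $\rho(t'_\alpha)\notin R$. Each $D_\xi$ misses $P_\alpha$ for all large $\alpha$. So the two sequences in $K$ have the same limit along any uniform ultrafilter on $\theta$. This is impossible, as $R$ is $\theta$-clopen.

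Fix injections $h_\zeta:\zeta\to\theta$ for $\zeta<\theta^+$. By (†), for each $\xi$ there is $\gamma<\theta$ such that $\{\zeta>\xi:h_\zeta(\xi)\ge\gamma\}$ is null. One value of $\gamma$ works for $\theta$ many $\xi$. Each $\zeta$ belongs to at most $|\gamma|$ of the corresponding sets $\{\zeta>\xi:h_\zeta(\xi)<\gamma\}$, so one of these is null too. Hence some final segment $(\xi,\theta^+)$ is null.

It follows that whether $q\in R$ depends only on $q\cap\mathcal A_{\xi+1}$. Suppose that $q\in R$ is not an interior point. For each $b\in q\cap\mathcal A_{\xi+1}$ choose $q_b\in K\setminus R$ containing $b$. Some point in the closure of these at most $\theta$ ultrafilters agrees with $q$ on $\mathcal A_{\xi+1}$, a contradiction. So $R$ is open, and by symmetry it is closed. ∎

**Lemma B.2.** *The restriction of $F$ to countable index sets is a sheaf.*

*Proof.* Identify the underlying sets of $Z$ and of $Y=\coprod_yFy$ with ordinals, and regard sections as subsets of $Y$. Fix $e\in Fx$ and a decreasing neighbourhood base $(U_n)$ at $x$. Let $\mathcal S$ be the set of subsets of $Z$ that lie in $V$ and have cardinality less than $\theta$. In any ccc extension of $V$, every countable subfamily of $\mathcal S$ has an upper bound in $\mathcal S$.

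By Lemmas B.1 and 3.3, for each $A\in\mathcal S$ some section $s_A$ represents $e$ along all of $K(x,A)$. If $A\subseteq A'$, then $s_A$ and $s_{A'}$ are defined and equal on $A\cap U_n$ for some $n$. Otherwise the set where this fails would belong to a member of $K(x,A)$.

In $V$, strong compactness gives a fine $\theta$-complete ultrafilter on $\mathcal S$. Let $j:V\to M$ be its ultrapower embedding. The class $A^*$ of the identity function belongs to $j(\mathcal S)$ and contains $j(A)$ for every $A\in\mathcal S$. Force over $W$ with $\mathrm{Fn}(j(\theta^+)\setminus j[\theta^+],2)$. In the resulting model $W'$, the map $j$ extends to an elementary embedding of $W$. Put
$$t=\{v\in Y:j(v)\in j(s)_{A^*}\}.$$

By elementarity, for each $A\in\mathcal S$ there is $n$ such that $t$ and $s_A$ are defined and equal on $A\cap U_n$. Since $\mathcal S$ is countably directed in $W'$, one $n$ works for cofinally many $A$. Replace $t$ by its part over $U_n$. Then $t\cap Y_0\in W$ for every countable $Y_0\subseteq Y$ in $W$.

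This implies $t\in W$, by the approximation property of Cohen forcing (compare [Mit]). We recall the argument. Let a condition $p$ force the stated property of a name $\dot t$. Take a countable $N\prec H(\chi)$, for large $\chi$, containing $p$, $\dot t$, $Y$ and the forcing. Let $r\le p$ decide the set $\dot t\cap N$. Every extension of $r{\restriction}N$ in $N$ is compatible with $r$. So $r{\restriction}N$ decides "$v\in\dot t$" for all $v\in Y\cap N$, and by elementarity for all $v\in Y$.

Thus $t$ is a section in $W$ that represents $e$ along every $q\to x$ containing a countable set. Apply Lemma 3.2 with $\aleph_0$ in place of $\lambda$. ∎

**Lemma B.3.** *Let $A\subseteq Z$ have cardinality at most $\theta$. There is a family of at most $\theta$ pairs $(y_i,q_i)$ with the following properties. Each $q_i$ is a nonprincipal ultrafilter on a countable subset of $A$, converging to $y_i$. For every uncountable $B\subseteq A$, some $i$ satisfies $y_i\in B$ and $B\in q_i$.*

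*Proof.* Identify $A$ with an ordinal, and choose $\beta$ such that $W_\beta$ contains an enumerated countable base of $A$. Write $W=W_\beta[H]$, with $H$ generic for $\mathrm{Fn}(\theta^+,2)$.

In $W_\beta$ we have $\theta^{\aleph_0}=\theta$. So the Engelking–Karłowicz theorem [EK] gives there a family of $\theta$ functions $f:\theta^+\to2$ such that every countable partial function extends to one of them.

For each such $f$, consider the sets $\{n:p_n\in H\}$, where $(p_n)\in W_\beta$ is a sequence of finite subfunctions of $f$ with pairwise disjoint domains. By genericity, any finitely many of these sets have infinite intersection. Extend them to a nonprincipal ultrafilter $u_f$ on $\omega$. Our family consists of all pairs $(y,z_*u_f)$, where $z\in W_\beta$ is an injective sequence in $A$ converging to $y\in A$.

Let $B\subseteq A$ be uncountable. Below any condition forcing this, uncountably many points can each be forced into $B$. Apply the $\Delta$-system lemma to conditions doing so, and remove their common root. By density, there are an uncountable $B_0\subseteq A$ and conditions $(p_y)_{y\in B_0}$ with disjoint domains, all in $W_\beta$, such that $p_y\in H$ implies $y\in B$.

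All but countably many points of $B_0$ are condensation points of $B_0$. By genericity, one of them, say $y$, has $p_y\in H$. In $W_\beta$, choose an injective sequence $z$ in $B_0$ converging to $y$, and choose $f$ extending $\bigcup_np_{z_n}$. Then $y\in B$ and $B\in z_*u_f$. ∎

*Proof of Theorem 5.1(c).* Give $Y$ the étale topology from Lemma B.2. Let $e\in Fx$, and let $\sigma$ be a continuous local section through $e$. By Lemma 3.2, it suffices to show that $\sigma$ represents $e$ along every small $q\to x$.

Suppose not, and let $s$ represent $e$ along $q$. Choose $A\in q$ of cardinality at most $\theta$ on which $s$ and $\sigma$ are defined and differ everywhere.

*Case 1: $s(B)$ is separable for some $B\in q$ with $B\subseteq A$.* Choose a countable $B_0\subseteq B$ with $s(B_0)$ dense in $s(B)$. For each $y\in B$, choose an ultrafilter $q_y$ on $B_0$ with $s_*q_y\to s(y)$. Then $q_y\to y$, and $s$ represents $s(y)$ along $q_y$. By Lemma 3.1, $s$ represents $e$ along $\lim_qq_y$. This ultrafilter contains the countable set $B_0$, so $\sigma$ represents $e$ along it too. This is a contradiction.

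*Case 2: no such $s(B)$ is separable.* The space $Y$ is locally second countable. In each $s(B)$ we can therefore choose $\aleph_1$ points recursively, together with second countable open neighbourhoods, so that each point lies outside the earlier neighbourhoods and outside the closure of the earlier points. This is possible because the excluded part of $s(B)$ is separable at every stage. The chosen points form a discrete subspace.

Take the pairs given by Lemma B.3 for $A$. Let $I$ be the set of indices for which $s$ does not represent $s(y_i)$ along $q_i$. By the preceding paragraph, the set $\{i\in I:y_i\in B\text{ and }B\in q_i\}$ is nonempty for every $B\in q$. These sets form a filter base. Extend it to an ultrafilter $\mu$ on $I$. Then
$$y_*\mu=q=\lim_\mu q_i,$$
and Lemma 3.1 says that $s$ represents $s(y_i)$ along $q_i$ for almost all $i\in I$. This contradicts the definition of $I$. ∎
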